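\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathcal D}
\newcommand{\T}{\mathcal T}
\newcommand{\sing}{\mathfrak S}
\newcommand{\ba}{\boldsymbol\alpha}

\title{A short proof of Kuperberg's bound for sums of three-term singular series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kuperberg proved that the sum $R_3(h)$ of centered three-term singular series, which conjecturally governs the third moment of primes in short intervals, is $O(h(\log h)^5)$. We give a short, self-contained proof of the slightly stronger bound $R_3(h) \ll h(\log h)^4(\log\log h)^3$. We put the three fractions in the expansion of the singular series over a common denominator and sum over that denominator first. What remains is an elementary upper bound for the average of $\tau(a)\tau(b)\tau(a+b)$.
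\end{abstract}
\maketitle

\section{Introduction}

How much cancellation is there in a sum of singular series? For a set $\D$ of $k$ integers, the Hardy--Littlewood conjecture predicts that $\prod_{d \in \D}\Lambda(n+d)$ has mean value
\[
\sing(\D) = \prod_p \left(1-\frac 1p\right)^{-k}\left(1-\frac{\nu_p(\D)}{p}\right),
\]
where $\nu_p(\D)$ counts the classes modulo $p$ that meet $\D$. Gallagher \cite{Gallagher} showed that $\sing(\D)$ is $1$ on average. To study the fluctuations of primes in short intervals, Montgomery and Soundararajan \cite{MS} introduced the centered series and its sum,
\[
\sing_0(\D) = \sum_{\mathcal J \subseteq \D} (-1)^{|\D \setminus \mathcal J|}\sing(\mathcal J),
\qquad
R_k(h) = \sum_{\substack{1 \le d_1, \dots, d_k \le h \\ d_i \text{ distinct}}} \sing_0(\{d_1,\dots,d_k\}).
\]
Building on work of Montgomery and Vaughan \cite{MV} on reduced residues, they found an asymptotic formula for $R_k(h)$ when $k$ is even, and the bound $O_{k,\varepsilon}(h^{k/2-1/(7k)+\varepsilon})$ when $k$ is odd.

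For odd $k \ge 3$ the order of magnitude is conjectured to be $h^{(k-1)/2}(\log h)^{(k+1)/2}$; see \cite{LOS} and \cite[Conjecture 1.1]{Kuperberg}. Kuperberg \cite[Theorem 1.2]{Kuperberg} reached the predicted power of $h$ for $k=3$, by proving that $R_3(h) \ll h(\log h)^5$ for $h \ge 4$. The purpose of this note is to give a short proof of her theorem. The proof also saves almost a factor of $\log h$.

\begin{theorem}\label{thm:main}
For all $h \ge 4$,
\[
R_3(h) \ll h(\log h)^4(\log\log h)^3.
\]
In particular, $R_3(h) \ll h(\log h)^5$.
\end{theorem}

We know of three earlier arguments that give the correct power of $h$. Kuperberg's proof takes about twenty pages. It passes to the third moment of reduced residues modulo a product of small primes, and divides the resulting sum over fractions into three ranges, each with its own counting argument. Bloom and Kuperberg \cite{BK} proved that $R_k(h) \ll_k h^{(k-1)/2}(\log h)^{O_k(1)}$ for every odd $k \ge 3$. For $k=3$ they sketch a short version of their counting argument, based on a congruence and the spacing of Farey fractions, but their theorem leaves the power of $\log h$ unspecified. De la Bret\`eche \cite{dlB} proved the asymptotic formula $R_3(h) \sim \frac 94 h(\log h)^2$. This is stronger than Theorem \ref{thm:main}, and its much longer proof uses cancellation in the M\"obius function and estimates for squarefree numbers in arithmetic progressions.

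All three arguments factor the denominators of the fractions as $q_1 = gyz$, $q_2 = gxz$, $q_3 = gxy$, and then work with the relative sizes of the factors. We need neither this parametrization nor the passage to reduced residues. Instead, one estimate controls every term, including the corrections for coincidences among the $d_i$.

To state it, write $q_i$ for the denominator in lowest terms of $\alpha_i \in \Q/\Z$, and $\|\alpha_i\|$ for its distance to the nearest integer. Let $\T(Y)$ be the set of triples $\ba = (\alpha_1,\alpha_2,\alpha_3)$ of \emph{nonzero} elements of $\Q/\Z$ such that
\[
\alpha_1+\alpha_2+\alpha_3 = 0 \qquad\text{and}\qquad \operatorname{lcm}(q_1,q_2,q_3) \le Y.
\]

\begin{theorem}\label{thm:boxes}
For $Y \ge 2$ and $0 \le \delta_1,\delta_2 \le \frac 12$,
\[
\sum_{\substack{\ba \in \T(Y) \\ \|\alpha_1\| \le \delta_1,\ \|\alpha_2\| \le \delta_2}} \frac{1}{q_1q_2q_3} \ll \delta_1\delta_2(\log Y)^4.
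\]
\end{theorem}

The closest earlier result is the case $k=3$ of the counting theorem in \cite{BK}, and the plan of bounding $R_3(h)$ by counting small fractions with integral sum comes from \cite[Section 6]{Kuperberg} and \cite{BK}. Our simplification lies in the order of summation. Over the least common denominator $r$, a triple becomes $(a/r,\, b/r,\, -(a+b)/r)$, and its weight is at most $\gcd(r,ab(a+b))/r^3$. For fixed $a$ and $b$, the average of this greatest common divisor over $r$ is at most a divisor function.

Throughout, implied constants are absolute, $e(x) = e^{2\pi i x}$, $(m,n)$ is the greatest common divisor, and $\tau(n)$ is the number of positive divisors of an integer $n \ne 0$. The only estimates that we quote are the textbook bounds
\[
\tau(mn) \le \tau(m)\tau(n), \qquad \sum_{1 \le n \le x}\tau(n) \ll x\log 2x \quad (x \ge 1), \qquad \frac{n}{\phi(n)} \ll \log\log 3n \quad (n \ge 1).
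\]

Section \ref{sec:main} deduces Theorem \ref{thm:main} from Theorem \ref{thm:boxes}, and Section \ref{sec:boxes} proves Theorem \ref{thm:boxes}. Section \ref{sec:further} records a consequence and the limits of the method. We do not consider the function field analogs studied in \cite{Kuperberg}.

\section{From singular series to fractions: Proof of Theorem \ref{thm:main}}\label{sec:main}

We first write $\sing_0$ as a finite sum over fractions. The expansion is the standard one (compare \cite[Lemma 3]{MS}), and we truncate it in the manner of Gallagher \cite{Gallagher}.

\begin{lemma}\label{lem:truncate}
Let $\D = \{d_1,d_2,d_3\}$ consist of three distinct integers in $[1,h]$, and let $Y \ge 2$. Then
\[
\sing_0(\D) = \sum_{\ba \in \T(Y)} \prod_{i=1}^3 \frac{\mu(q_i)}{\phi(q_i)}e(d_i\alpha_i) + O\big(h^3Y^{-1/2}\big).
\]
\end{lemma}

\begin{proof}
For $J \subseteq \{1,2,3\}$ put $\D_J = \{d_i : i \in J\}$. Let $A_J(r)$ be the sum of $\prod_{i=1}^3 \frac{\mu(q_i)}{\phi(q_i)}e(d_i\alpha_i)$ over all $\ba \in (\Q/\Z)^3$ that have sum zero, have $\operatorname{lcm}(q_1,q_2,q_3) = r$, and satisfy $\alpha_i = 0$ for $i \notin J$. (Entries indexed by $J$ may also vanish, and a zero entry has denominator $1$.) The function $A_J$ is supported on squarefree integers, and it is multiplicative by the Chinese remainder theorem. At a prime $p$, detecting the zero sum by additive characters gives
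\[
1 + A_J(p) = \frac 1p \sum_{n=1}^p \prod_{i \in J}\bigg(1 - \frac 1{p-1}\sum_{a=1}^{p-1} e\Big(\frac{a(n+d_i)}{p}\Big)\bigg)
= \left(1-\frac 1p\right)^{-|J|}\left(1-\frac{\nu_p(\D_J)}{p}\right),
\]
since the $i$th factor is $0$ if $p \mid n+d_i$ and is $p/(p-1)$ otherwise.

Let $\Delta = \prod_{i<j}|d_i-d_j|$, so that $1 \le \Delta \le h^3$. The formula above shows that $A_J(p) \ll 1/p$ for all $p$. If $p \nmid \Delta$, then $\nu_p(\D_J) = |J|$, so $A_J(p) \ll 1/p^2$. Hence
\[
\sum_{r=1}^\infty r^{1/2}|A_J(r)| = \prod_p \big(1+p^{1/2}|A_J(p)|\big) \ll \prod_{p \mid \Delta}\big(1+O(p^{-1/2})\big) \ll \Delta \le h^3,
\]
and therefore
\[
\sing(\D_J) = \prod_p\big(1+A_J(p)\big) = \sum_{r \le Y}A_J(r) + O\big(h^3Y^{-1/2}\big).
\]
Multiply by $(-1)^{3-|J|}$ and sum over $J$. A triple whose nonzero entries are indexed by $I$ receives the coefficient $\sum_{J \supseteq I}(-1)^{3-|J|}$, which is $1$ if $I = \{1,2,3\}$ and $0$ otherwise.
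\end{proof}

Next we replace the intervals in Theorem \ref{thm:boxes} by monotone weights.

\begin{lemma}\label{lem:monotone}
Let $Y \ge 2$, and let $f,g:[0,\frac 12] \to [0,\infty)$ be continuous and nonincreasing. Then
\[
W(f,g) := \sum_{\ba \in \T(Y)} \frac{f(\|\alpha_1\|)\,g(\|\alpha_2\|)}{q_1q_2q_3} \ll (\log Y)^4 \int_0^{1/2} f(t)\,dt \int_0^{1/2} g(t)\,dt.
\]
\end{lemma}

\begin{proof}
For $0 \le u \le f(0)$, the set where $f \ge u$ is an interval $[0,\delta_1(u)]$, and
\[
f(t) = \int_0^{f(0)} \mathbf 1_{t \le \delta_1(u)}\,du, \qquad \int_0^{1/2}f(t)\,dt = \int_0^{f(0)}\delta_1(u)\,du.
\]
Define $\delta_2(v)$ from $g$ in the same way. Apply Theorem \ref{thm:boxes} to $\delta_1(u)$ and $\delta_2(v)$, and integrate over $u$ and $v$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume that $h$ is an integer. Put $Y = h^{12}$ and $E(\alpha) = \sum_{d=1}^h e(d\alpha)$. When $\alpha_1+\alpha_2+\alpha_3 = 0$, inclusion--exclusion over the coincidences $d_i = d_j$ gives
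\[
\sum_{\substack{1 \le d_1,d_2,d_3 \le h \\ d_i \text{ distinct}}} e(d_1\alpha_1+d_2\alpha_2+d_3\alpha_3) = E(\alpha_1)E(\alpha_2)E(\alpha_3) - \sum_{i=1}^3 |E(\alpha_i)|^2 + 2h.
\]
Sum Lemma \ref{lem:truncate} over the $d_i$; the error terms total $O(1)$. Since $1/\phi(q_i) \ll (\log\log h)/q_i$ for $q_i \le Y$, we obtain
\begin{equation}\label{eq:absolute}
R_3(h) \ll 1 + (\log\log h)^3 \sum_{\ba \in \T(Y)} \frac 1{q_1q_2q_3}\bigg(\prod_{i=1}^3|E(\alpha_i)| + \sum_{i=1}^3|E(\alpha_i)|^2 + h\bigg).
\end{equation}

Summing the geometric series shows that $|E(\alpha)| \le F(\|\alpha\|)$, where $F(t) = \min\{h,1/t\}$ and $F(0)=h$. The inequality of arithmetic and geometric means gives
\[
\prod_{i=1}^3|E(\alpha_i)| \le \frac 13\sum_{i<j}|E(\alpha_i)|^{3/2}|E(\alpha_j)|^{3/2}.
\]
As $\T(Y)$ is invariant under permutations of the coordinates, the sum over $\ba$ in \eqref{eq:absolute} is at most
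\[
W(F^{3/2},F^{3/2}) + 3W(F^2,1) + hW(1,1).
\]
Finally, $\int_0^\infty F(t)^{3/2}\,dt = 3h^{1/2}$ and $\int_0^\infty F(t)^2\,dt = 2h$. By Lemma \ref{lem:monotone}, each of the three terms is $O(h(\log h)^4)$, and the theorem follows.
\end{proof}

\section{Adding three fractions: Proof of Theorem \ref{thm:boxes}}\label{sec:boxes}

\subsection{A preparatory divisor sum}

We need one estimate of a classical kind. Its proof is the usual hyperbola argument for the additive divisor problem, which goes back to Ingham \cite{Ingham}. Asymptotic formulas for sums of this type are known \cite{Browning}, but an upper bound is enough here.

\begin{lemma}\label{lem:divisor}
For real numbers $1 \le A \le B$,
\[
\sum_{\substack{|a| \le A,\ |b| \le B \\ ab(a+b) \ne 0}} \tau(a)\tau(b)\tau(a+b) \ll AB(\log 2B)^3.
\]
\end{lemma}

\begin{proof}
Put $Z = \sqrt{2B}$. If $0 < |n| \le 2B$, then at least half of the positive divisors of $n$ are at most $Z$. So for fixed $a$ with $0<|a| \le A$,
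\[
\sum_{\substack{|b| \le B \\ b \ne 0,-a}} \tau(b)\tau(a+b) \le 4\sum_{1 \le y,z \le Z}\#\{b : |b| \le B,\ y \mid b,\ z \mid a+b\}.
\]
The set on the right is empty unless $d = (y,z)$ divides $a$. In that case it lies in one residue class modulo $yz/d$, and since $yz/d \le 2B$, it has at most $4Bd/(yz)$ elements. Writing $y = dy'$ and $z = dz'$, we see that the right-hand side is
\[
\ll \sum_{d \mid a}\ \sum_{1 \le y',z' \le Z}\frac{B}{dy'z'} \ll B(\log 2B)^2\sum_{d \mid a}\frac 1d.
\]
It remains to multiply this bound by $\tau(a)$ and sum over $a$. The two signs of $a$ contribute equally, and
\[
\sum_{1 \le a \le A}\tau(a)\sum_{d \mid a}\frac 1d \le \sum_{d \le A}\frac{\tau(d)}{d}\sum_{m \le A/d}\tau(m) \ll A\log 2A\sum_{d=1}^\infty\frac{\tau(d)}{d^2} \ll A\log 2B. \qedhere
\]
\end{proof}

\subsection{Summing over the common denominator}

\begin{proof}[Proof of Theorem \ref{thm:boxes}]
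By symmetry we may assume that $\delta_1 \le \delta_2$. Given a triple $\ba$ in the sum, let $r = \operatorname{lcm}(q_1,q_2,q_3)$ and write
\[
\ba = \left(\frac ar,\ \frac br,\ -\frac{a+b}{r}\right), \qquad -\frac r2 < a,b \le \frac r2.
\]
The integers $r,a,b$ determine $\ba$. They satisfy $2 \le r \le Y$, $|a| \le \delta_1r$ and $|b| \le \delta_2r$. Also $ab(a+b) \ne 0$, because no $\alpha_i$ is zero.

The three numbers
\[
\frac r{q_1} = (r,a), \qquad \frac r{q_2} = (r,b), \qquad \frac r{q_3} = (r,a+b)
\]
are pairwise coprime. Indeed, a prime $p$ dividing two of them would divide $a$, $b$ and $r$, and then $r/p$ would be a smaller common denominator. Their product therefore divides $r$. It also divides $ab(a+b)$, so
\begin{equation}\label{eq:weight}
\frac 1{q_1q_2q_3} \le \frac{(r,\,ab(a+b))}{r^3}.
\end{equation}
Moreover, for every integer $n \ne 0$ and every $R \ge 1$,
\begin{equation}\label{eq:gcd}
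\sum_{r \le R}(r,n) \le \sum_{m \mid n} m\left\lfloor\frac Rm\right\rfloor \le R\,\tau(n).
\end{equation}

Let $R$ be a power of $2$ with $2 \le R < 2Y$. By \eqref{eq:weight} and \eqref{eq:gcd}, the triples with $R/2 < r \le R$ contribute at most
\[
\frac 8{R^3}\sum_{\substack{|a| \le \delta_1R,\ |b| \le \delta_2R \\ ab(a+b) \ne 0}}\ \sum_{r \le R}(r,\,ab(a+b))
\le \frac 8{R^2}\sum_{\substack{|a| \le \delta_1R,\ |b| \le \delta_2R \\ ab(a+b) \ne 0}}\tau(a)\tau(b)\tau(a+b).
\]
If $\delta_1R < 1$, the last sum is empty. Otherwise Lemma \ref{lem:divisor} applies with $A = \delta_1R$ and $B = \delta_2R \le R/2$. In either case the contribution is $O(\delta_1\delta_2(\log Y)^3)$. Summing over the $O(\log Y)$ values of $R$ proves the theorem.
\end{proof}

\section{Further remarks and a question}\label{sec:further}

Taking $Y = Q^3$ in Theorem \ref{thm:boxes} gives the following count. For fractions in lowest terms, it contains the case $k=3$ of \cite[Conjecture 6.2]{Kuperberg}, which is proved in \cite{BK} with an unspecified power of $\log Q$.

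\begin{corollary}
Let $Q \ge 2$ and $0 \le \delta_1,\delta_2 \le \frac 12$. The number of triples of nonzero elements of $\Q/\Z$ with sum zero, with denominators at most $Q$, and with $\|\alpha_1\| \le \delta_1$ and $\|\alpha_2\| \le \delta_2$, is $O(\delta_1\delta_2Q^3(\log Q)^4)$.
\end{corollary}

\begin{remark}
In \eqref{eq:absolute} we discard the signs $\mu(q_1)\mu(q_2)\mu(q_3)$. De la Bret\`eche \cite[Section 1]{dlB} points out, in discussing \cite{Kuperberg} and \cite{BK}, that doing so rules out any bound better than $h(\log h)^4$. Theorem \ref{thm:main} is within a factor of $(\log\log h)^3$ of that limit.
\end{remark}

The inequality \eqref{eq:weight} depends on there being only three fractions. With five or more, a prime factor of $r$ can divide two numerators without dividing the others. Our argument therefore does not recover the theorem of Bloom and Kuperberg for odd $k \ge 5$.

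\begin{question}
Can summing first over the common denominator give a comparably short proof that $R_k(h) \ll_k h^{(k-1)/2}(\log h)^{O_k(1)}$ for odd $k \ge 5$?
\end{question}

\end{document}
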